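\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pps}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Fundamental limits of periodic event-triggered networked control under large transmission delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how large the transmission delays in a networked control system can be when both the controller and the event trigger are free to be designed. Control values reach a zero-order holder in order, each after an unknown time-varying delay of at most $D+1$ sampling intervals. If the plant has a real pole $a>0$, no causal scheme can stabilize it unless the sampling intervals stay below $-a^{-1}\ln(2^{(D+1)/(D+2)}-1)$. This bound is exact when the unstable poles are real and independently actuated, with $a$ the largest of them. Below the bound, a new periodic event-triggered scheme ensures exponential input-to-state stability without clocks or acknowledgements. The same threshold governs nonlinear plants locally, and a class of first-order nonlinear plants globally. With fast sampling, the largest tolerable delay is $(\ln4)/a$. Moreover, for every stabilizable unstable linear plant without imaginary-axis poles, the largest tolerable delay is determined by the unstable poles up to a factor that depends only on the number of inputs. Finally, the limits are evaluated for two nonlinear examples.
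\end{abstract}

\section{INTRODUCTION}
\IEEEPARstart{N}{etworked} control systems (NCSs) close their feedback loops over packet-based channels, so the plant is driven by held values whose age varies with time. A basic design question is how slowly the loop may be sampled, and how late the packets may arrive, before stability is lost \cite{NT,HTWN}.

Delays are called small if every packet arrives before the next sampling instant, and large otherwise. For linear plants, large delays have been analyzed with discrete-time and time-delay models \cite{Cloosterman,LFH}. For nonlinear plants, Razumikhin techniques were used in \cite{Tolic}. Yu and Chen \cite{YC} built a hybrid model that combines large delays with periodic event-triggered control (PETC) \cite{HDT}. They measured delays by the maximum allowable delay number in sampling (MADNS) and studied its relation to the maximum allowable sampling period (MASP). Recent analysis and design results include \cite{Su,Talitckii}. All these works give sufficient conditions for particular controllers. When such a condition fails, it does not tell whether a better controller or trigger would succeed.

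Limits that hold for whole classes of controllers are known mainly for constant delays. With one real unstable pole $a$, linear time-invariant controllers tolerate an unknown constant delay of up to $2/a$ \cite{MM}. Lower bounds for more general plants and delays are given in \cite{QZC,RKL}. Periodic controllers tolerate an arbitrarily large unknown constant delay \cite{MD}, and predictors compensate a known one \cite{KK}. For unknown fast-varying delays, arbitrarily large bounds can be handled when the plant matrix is nilpotent \cite{ZFW}. In a discrete-time model of switching delays, nonlinear controllers can be necessary \cite{JDD}. We know of no exact limit, over all causal controllers, for an exponentially unstable plant under the time-varying delays of \cite{YC}. Such a limit would be a counterpart for delays of the data-rate theorem \cite{NE} and of the capability results in \cite{XG}.

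This paper provides such a limit. There are three contributions.

First, we find the exact relation between the MASP and the MADNS over all causal schemes, for plants whose unstable poles are real and independently actuated. The impossibility part holds for every plant with a real unstable pole, and it allows continuous state measurement and perfect acknowledgements.

Second, we construct a PETC scheme that works up to the limit and reads only the sampled state. It uses the order of arrivals to infer, from a reversal of the motion, which packets can no longer act. The scheme ensures exponential input-to-state stability and extends to nonlinear plants.

Third, we treat arbitrary unstable poles and any number of inputs. Here the result is not exact. We give upper and lower bounds whose ratio depends only on the number of inputs. They show that static emulated feedback is optimal up to that ratio.

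Section II fixes the notation and Section III states the problem. Section IV contains the main results, Section V the examples, and Section VI the conclusions. The proofs are collected in the appendices.

\section{Notations}
The symbols $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ denote the Euclidean and Frobenius norms, and $(\cdot)^{\rm T}$ and $(\cdot)^*$ the transpose and conjugate transpose. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Expectation is denoted by $\mathbb E$. Eigenvalues are counted with algebraic multiplicity. An unnumbered constant $C$ may change from line to line.

\section{Problem formulation}
This section describes the loop and the network, derives a sampled model of one unstable mode, and states the objective.

\subsection{Networked Control Systems}
Consider the plant
\begin{equation}\label{nl}
\dot x=f(x,\hat u)+w,
\end{equation}
with state $x$, held input $\hat u\in\mathbb R^m$, and locally bounded disturbance $w$. The function $f$ is continuously differentiable with $f(0,0)=0$. Its linearization at the origin is
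\begin{equation}\label{lin}
\dot x=Ax+B\hat u+w.
\end{equation}
The sampling instants $0=s_0<s_1<\cdots$ are chosen by the network, subject to
\[0<T_m\le s_{k+1}-s_k\le T_M.\]
At $s_k$, a \emph{scheme} decides whether to send a packet, and which value in $\mathbb R^m$ to put in it. The decision may be any deterministic function of $x$ on $[0,s_k]$, of $s_0,\dots,s_k$, and of all arrivals before $s_k$. Thus a scheme includes the controller, the event trigger, and any acknowledgement mechanism. A scheme is \emph{sample-based} if its decision depends only on $x(s_0),\dots,x(s_k)$.

Let $u_k$ be the last value sent at or before $s_k$, with $u_k=0$ before the first transmission and for $k<0$. The holder starts at zero, and $\hat u(t)$ is the value in the newest packet received by time $t$.

\subsection{Large Network-induced Delays}
We use the delay model of \cite[Assumption 1]{YC}.

\begin{asm}\label{adelay}
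There is an integer $D\ge0$, the MADNS, such that a packet sent at $s_k$ arrives in $[s_k,s_{k+D+1}]$. Packets arrive in the order of sending, possibly at the same instant.
\end{asm}

Throughout, $n:=D+1$. A \emph{network behavior} is a choice of sampling and arrival instants that meets these constraints.

\begin{rmk}
Disorder is also covered if the holder discards packets with outdated sequence numbers, because the held input then behaves as under Assumption \ref{adelay}. It is essential that the holder applies packets on arrival. An actuator with a synchronized clock and a buffer could make the delay constant, and prediction \cite{KK} would then remove the limits below.
\end{rmk}

\subsection{Sampled Model of an Unstable Mode}
After its input is scaled, a real unstable mode takes the form
\begin{equation}\label{mode}
\dot\xi=a(t)(\xi-\hat v+w),\qquad 0<a_m\le a(t)\le a.
\end{equation}
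The time variation of $a(t)$ will be needed for nonlinear plants. With $\xi_k:=\xi(s_k)$, variation of constants gives
\begin{equation}\label{S}
\xi_{k+1}=\xi_k+\gamma_k(\xi_k-\bar v_k+w_k),\qquad \gamma_m\le\gamma_k\le\gamma,
\end{equation}
where $\gamma_m:=e^{a_mT_m}-1$ and $\gamma:=e^{aT_M}-1$. Here $\bar v_k$ and $w_k$ are weighted averages of $\hat v$ and $w$ over \emph{period} $k$, that is, over $[s_k,s_{k+1})$.

By Assumption \ref{adelay}, $\hat v(t)=v_{j(t)}$ for an index $j(t)$ such that
\begin{equation}\label{order}
j(\cdot)\text{ is nondecreasing},\quad k-n\le j(t)\le k\text{ in period }k.
\end{equation}
Indeed, take the larger of $k-n$ and the sending index of the packet in the holder, the initial content having index $-1$.

Put $\alpha:=1+\gamma$, and for $r\in[0,1]$ define
\begin{equation}\label{qk}
\theta(r):=\frac{1+\gamma r}{\alpha},\quad q(r):=\theta(r)^{n+1},\quad \kappa(r):=\frac r{q(r)}.
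\end{equation}
The function $q$ is strictly convex, with $q(0)>0$ and $q(1)=1$.

\subsection{Study Objective}
\begin{dfn}\label{dstab}
A scheme is \emph{stabilizing} if there are $C,c>0$ such that
\begin{equation}\label{iss}
\|x(t)\|+\|\hat u(t)\|\le Ce^{-ct}\|x(0)\|+C\sup_{s\le t}e^{-c(t-s)}\|w(s)\|
\end{equation}
for all $t\ge0$, all $x(0)$ and $w$, and all network behaviors. It is \emph{locally stabilizing} if this holds for all sufficiently small $x(0)$ and $w$.
\end{dfn}

The objective is to find all pairs $(T_M,D)$ for which a stabilizing scheme exists.

\section{Main results}
We first state the exact limit and then construct the scheme that attains it. Nonlinear plants and general linear plants are treated afterwards.

\subsection{The Exact MASP}
For $a>0$, define
\begin{equation}\label{Tstar}
T^*(a,D):=-\frac1a\ln\left(2^{\frac{D+1}{D+2}}-1\right).
\end{equation}
Since $\theta(1/2)=(1+e^{-aT_M})/2$, we have
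\begin{equation}\label{half}
T_M<T^*(a,D)\iff q(1/2)>1/2.
\end{equation}

Let $(A_u,B_u)$ be the part of $(A,B)$ that corresponds to the eigenvalues with nonnegative real part.

\begin{asm}\label{aplant}
The eigenvalues of $A_u$ are real and positive, and $B_u$ has full row rank.
\end{asm}

Assumption \ref{aplant} holds, for instance, for every stabilizable plant that has exactly one pole in the closed right half-plane, provided that this pole is not zero.

\begin{thm}\label{t1}
Consider the plant (\ref{lin}) under Assumption \ref{adelay}.
\begin{enumerate}
\item Let $\psi^{\rm T}A=a\psi^{\rm T}$ with $a>0$, and let $T_M\ge T^*(a,D)$. For every scheme and every $x(0)$ with $\psi^{\rm T}x(0)\ne0$, there is a network behavior under which $x(t)\not\to0$, with $w=0$.
\item Let Assumption \ref{aplant} hold, let $a$ be the largest eigenvalue of $A_u$, and let $T_M<T^*(a,D)$. Then there is a sample-based stabilizing scheme.
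\end{enumerate}
Hence, under Assumption \ref{aplant}, a stabilizing scheme exists if and only if $T_M<T^*(a,D)$.
\end{thm}

\begin{IEEEproof}
Deferred to Appendix B.
\end{IEEEproof}

\begin{rmk}
Item 1) allows full information, whereas Item 2) uses only the samples. Thus, under Assumption \ref{aplant}, acknowledgements, clocks at the controller, and continuous measurements do not enlarge the MASP. Nor does the MASP depend on $T_m$.
\end{rmk}

\begin{rmk}\label{rstatic}
For a first-order plant, static linear feedback sent at every sample requires $aT_M<\ln(1+1/n)$, even when the delay is constant and maximal \cite{Kuruklis}. Section V compares this bound with (\ref{Tstar}).
\end{rmk}

\subsection{Construction of the PETC Scheme}
We design the scheme for (\ref{S}) and (\ref{order}), assuming $q(1/2)>1/2$. We may also assume $n\gamma>1$. Indeed, the model remains valid if $\gamma$ is increased, and at $\gamma=1/n$ Bernoulli's inequality gives
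\[q(1/2)=\Big(1-\frac1{2(n+1)}\Big)^{n+1}>\frac12.\]
The function $\kappa$ increases up to $r_c:=1/(n\gamma)<1$ and then decreases to $\kappa(1)=1$. So there is a unique $r_0\in(0,r_c)$ with $\kappa(r_0)=1$, and $\kappa>1$ on $(r_0,1)$. Since $\kappa(1/2)<1$,
\begin{equation}\label{r0}
1/2<r_0<r_c<1,\qquad q(r_0)=r_0.
\end{equation}

Say that the loop is \emph{at rest} at time $k$, with \emph{level} $b$ and \emph{gap} $\xi_k-b$, if $v_{k-n}=\dots=v_k=b$. Invertible affine changes applied to both $\xi$ and $v$ preserve (\ref{S}) and rescale $w$. A rest state with nonzero gap can therefore be normalized to level $0$ and gap $1$.

The building block of the scheme is a \emph{run}. It starts at time $0$ from the normalized rest state. It is specified by a threshold $\eta>0$ and nondecreasing affine maps $\phi_1,\dots,\phi_P$. The scheme stores a sample $y_k$ and a phase number $p$, initially $y_0=1$ and $p=1$. Odd phases are upward and even phases are downward. At each $k\ge1$, the scheme acts as follows.
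\begin{itemize}
\item If $|\xi_k-y_{k-1}|\le\eta$, nothing is sent and $y_k=y_{k-1}$.
\item Otherwise an event occurs and $y_k=\xi_k$. If $y$ has moved against the direction of the current phase, $p$ is increased by one. Then $v_k=\phi_p(y_k)$ is sent.
\end{itemize}
Let $k_p$ be the first time of phase $p$, with $k_1=1$, and put
\[z_p:=y_{k_p-1},\qquad b_p:=v_{k_p-1}.\]
Thus $z_1=1$, $b_1=0$ and $b_{p+1}=\phi_p(z_{p+1})$. At time $k_{P+1}$, the scheme sends $z_{P+1}$ and then stays silent for $n$ steps. The run ends at rest with level $z_{P+1}$.

The next proposition reduces each phase to the inequalities
\begin{equation}\label{P}
\begin{gathered}
y_k\le y_{k+1}\le\alpha y_k-\gamma\tilde v_{k-n}+\bar\varepsilon,\quad 0\le k<N,\\
\tilde v_j=b\ \ (j\le0),\qquad \tilde v_j=\phi(y_j)\ \ (j\ge1).
\end{gathered}
\end{equation}

\begin{pps}\label{prun}
Let $\eta<\min\{1,\gamma_m/2\}$ and $|w_k|\le\eta/2$. Suppose that phases $1,\dots,p-1$ have ended, and that $(-1)^{i-1}(b_{i+1}-z_{i+1})\ge0$ for each such phase $i$.
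\begin{enumerate}
\item Let $p\le P$ be odd and $\phi_p(z_p)\ge b_p$. Take $k_p-1$ as the time origin. As long as phase $p$ lasts, (\ref{P}) holds with $b=b_p$, $\phi=\phi_p$ and $\bar\varepsilon=2\gamma(1+1/\gamma_m)\eta$. For even $p$, the same is true after the signs of $\xi$, $y$ and $v$ are reversed.
\item If $p=P+1$, the final gap has modulus at most $C_0(|b_{P+1}-z_{P+1}|+\eta)$, where $C_0$ depends only on $\gamma$ and $n$.
\end{enumerate}
\end{pps}

\begin{IEEEproof}
Deferred to Appendix B.
\end{IEEEproof}

Two kinds of run are used. A \emph{braking run} has
\begin{equation}\label{brake}
\phi_p(y)=y+(-1)^{p-1}\lambda^p,\qquad \frac{1-r_0}{r_0}<\lambda<1.
\end{equation}
Such a $\lambda$ exists precisely because $r_0>1/2$. A braking run makes the gap small, but it gives no control over the direction in which the level drifts. An \emph{advancing run} has $\phi_p(y)=\kappa_py$, with gains that lie alternately above and below $1$ (Lemma \ref{lchain}). It forces the level to move in the direction of the initial gap. Together they give the following.

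\begin{pps}\label{psteer}
There are constants $0<c_*<C_*$ with the following property. For every $\epsilon>0$, there are a sample-based rule, an integer $N$, and $\delta>0$ such that, whenever $|w_k|\le\delta$, the rule takes the normalized rest state in at most $N$ steps to a rest state with level in $[c_*,C_*]$ and gap of modulus at most $\epsilon$.
\end{pps}

\begin{IEEEproof}
Deferred to Appendix B.
\end{IEEEproof}

The stabilizing scheme repeats this rule to walk the level towards the origin, and rescales its parameters after each round.

\begin{rmk}
Relay control with shrinking amplitude has been used for delay systems in \cite{FSP}, and rescaling is the zooming idea of \cite{LN}. The quantity $U_k$ in Lemma \ref{lid} is a predictor-type functional \cite{Artstein}. The proof of Lemma \ref{lrise}, Item 2), is a standard argument from oscillation theory \cite{GL}. The construction is meant to reach the limit, and its transients can be large near $T^*$.
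\end{rmk}

\subsection{Nonlinear Plants}
\begin{thm}\label{t2}
Consider the plant (\ref{nl}) under Assumption \ref{adelay}.
\begin{enumerate}
\item If $A$ has a real eigenvalue $a>0$ and $T_M>T^*(a,D)$, no scheme is locally stabilizing.
\item If $(A,B)$ satisfies Assumption \ref{aplant}, $a$ is the largest eigenvalue of $A_u$, and $T_M<T^*(a,D)$, a sample-based locally stabilizing scheme exists.
\item Let $x$ be scalar and $f(x,u)=f_0(x)+u$, with $0<a_m\le f_0'\le a$. If $T_M<T^*(a,D)$, a sample-based globally stabilizing scheme exists.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Deferred to Appendix B.
\end{IEEEproof}

When $f_0'(0)=a$, Items 1) and 3) show that $T^*(a,D)$ is the exact MASP for global stabilization.

\subsection{Delay Capacity of General Plants}
Now let the scheme choose its own transmission instants, finitely many in each bounded interval. Let packets arrive in order, with delays in $[0,d]$. The \emph{delay capacity} $d^*$ of (\ref{lin}) is the supremum of all $d$ for which a stabilizing scheme exists. For the eigenvalues $\lambda_i$ of $A_u$, put
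\[H:=\sum_i{\rm Re}\,\lambda_i,\qquad\Omega:=\max_i|{\rm Im}\,\lambda_i|.\]

\begin{thm}\label{t3}
Consider the plant (\ref{lin}).
\begin{enumerate}
\item If $A$ has a real eigenvalue $a>0$, then $d^*\le(\ln4)/a$. Equality holds under Assumption \ref{aplant}, with $a$ the largest eigenvalue of $A_u$.
\item If $(A,B)$ is stabilizable, $A$ has no eigenvalue on the imaginary axis, and $H>0$, then
\begin{equation}\label{gen}
\frac1{2(H+\Omega)}\le d^*\le\min\Big\{\frac{2m}H,\frac{2\pi}\Omega\Big\},
\end{equation}
where $2\pi/0:=\infty$. Every $d$ below the lower bound is tolerated by a static state feedback with fast periodic sampling.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Deferred to Appendix B.
\end{IEEEproof}

\begin{rmk}
By (\ref{gen}), $1/2\le d^*(H+\Omega)\le2(m+\pi)$, whatever the order of the plant. The dependence on $m$ cannot be removed: for $A=aI_m$ and $B=I_m$, Item 1) gives $d^*=(m\ln4)/H$. The lower bound in (\ref{gen}) applies the small-gain argument of Kao and Lincoln \cite{KL}. The upper bound uses randomized delays, in the spirit of the mean-square limits in \cite{AKG,Elia}.
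\end{rmk}

\section{Examples}
The numbers in this section are evaluations of the formulas above.

\subsection{Example 1}
The first plant in \cite{YC} is
\[\dot x_i=0.8x_i^2-x_i^3+x_{3-i}+\hat u_i+w,\qquad i=1,2.\]
Its linearization has poles $\pm1$ and $B=I$, so Assumption \ref{aplant} holds with $a=1$. Let both inputs share one channel. By Theorem \ref{t2}, Table \ref{tab} gives the exact MASP for local stabilization. The last row is the bound of Remark \ref{rstatic} for static feedback on the unstable mode.

\begin{table}[!hbtp]
\caption{Exact MASP and tolerable delay for $a=1$.}\label{tab}
\centering
\begin{tabular}{c|c|c|c|c|c}
\hline
$D$&$0$&$1$&$2$&$3$&$9$\\
\hline
$T^*$&$0.881$&$0.532$&$0.383$&$0.300$&$0.130$\\
$(D+1)T^*$&$0.881$&$1.064$&$1.149$&$1.198$&$1.303$\\
$\ln(1+1/n)$&$0.693$&$0.405$&$0.288$&$0.223$&$0.095$\\
\hline
\end{tabular}
\end{table}

The periods certified in \cite{YC} are global and concern one controller with two channels, so their size is not directly comparable. They roughly halve whenever $D$ increases by one. The optimal period instead decays like $1/D$, and the tolerable delay approaches $\ln4\approx1.386$.

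\subsection{Example 2}
The inverted pendulum $\ddot\vartheta=9.81\sin\vartheta+\hat u$ has one unstable pole, $a\approx3.132$. Its MASP for local stabilization is $0.281$s for $D=0$ and $0.096$s for $D=3$. Its linearization has delay capacity $0.443$s, which no controller, trigger or sampling rate can exceed.

\section{Conclusions}
The relation between the MASP and the MADNS was determined over all causal schemes, for plants with real and independently actuated unstable poles. The limit is attained by PETC without acknowledgements and carries over to nonlinear plants. For general linear plants without imaginary-axis poles, the delay capacity was determined up to a factor depending on the number of inputs. Its exact value remains open for complex unstable poles, for more unstable poles than inputs, and for holders that do not discard outdated packets.

\section*{APPENDIX A: LEMMAS}
In Lemmas \ref{lid} and \ref{lrise}, the symbols $\theta$ and $q$ denote the values of (\ref{qk}) at the given $r$. Note that $1-\theta=\gamma(1-r)/\alpha$.

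\begin{lem}\label{lid}
Let $r\in(0,1)$. For real sequences $y_k$ and $v_k$, put
\begin{align*}
U_k&:=y_k-\gamma\sum_{l=0}^{n-1}\theta^{l+1}v_{k-n+l},\\
\varepsilon_k&:=y_{k+1}-\alpha y_k+\gamma v_{k-n}.
\end{align*}
Then
\begin{equation}\label{Urec}
U_{k+1}=U_k/\theta+\gamma\theta^n(\kappa(r)y_k-v_k)+\varepsilon_k.
\end{equation}
If $v_{-n}=\dots=v_0=b$, then
\begin{equation}\label{U1}
U_1=\alpha\Big(y_0-\frac{1-q}{1-r}\,b\Big)+\varepsilon_0.
\end{equation}
\end{lem}

\begin{IEEEproof}
By the definitions,
\[U_{k+1}=\alpha y_k-\gamma\sum_{l=0}^n\theta^lv_{k-n+l}+\varepsilon_k.\]
This gives (\ref{U1}) at $k=0$. It also gives (\ref{Urec}), because $\alpha-1/\theta=\gamma\theta^n\kappa(r)$.
\end{IEEEproof}

The next two lemmas use the standing assumptions of Section IV-B.

\begin{lem}\label{lrise}
Let $y_0,\dots,y_N$ satisfy (\ref{P}) with $\bar\varepsilon\ge0$.
\begin{enumerate}
\item Let $\phi(y)=\kappa(r)y+\beta$ with $0<r\le r_c$. Suppose that
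\[\nu:=(1-q)b+q\beta-(1-r)y_0>0\]
and $\bar\varepsilon\le\gamma\nu/2$. Then $N$ and all $|y_k|$ are bounded by a constant that depends only on $\gamma,n,r$, an upper bound on $|y_0|,|b|,|\beta|$, and a positive lower bound on $\nu$. If also $\beta=0$ and $b\le0$, then $y_k\le-\nu/2$ for $1\le k\le N$.
\item Let $\phi(y)=\kappa_1y$ with $\kappa_1>\kappa(r_c)$, and let $b=0$, $y_0=1$. For all sufficiently small $\bar\varepsilon$, $N$ and all $y_k$ are bounded by a constant that depends only on $\gamma,n,\kappa_1$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
\textbf{Item 1):} Apply Lemma \ref{lid} to $y$ and $\tilde v$. For $k\ge1$,
\[U_{k+1}\le U_k/\theta-\gamma\theta^n\beta+\bar\varepsilon.\]
The right-hand side has the fixed point $U^*=(\gamma q\beta-\theta\bar\varepsilon)/(1-\theta)$. By (\ref{U1}),
\[U_1-U^*\le\frac{\bar\varepsilon-\gamma\nu}{1-\theta}\le-\frac\nu2.\]
Hence
\begin{equation}\label{Uneg}
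U_k\le U^*-\theta^{1-k}\nu/2,\qquad 1\le k\le N.
\end{equation}
If $\beta=0$ and $b\le0$, then $U^*\le0$. By induction, all earlier $\tilde v_j$ are nonpositive and $y_k\le U_k\le-\nu/2$.

To bound $N$, put $Y_k:=\theta^ky_k$. For $k>n$, multiplying (\ref{Uneg}) by $\theta^k$ gives
\[Y_k\le\gamma r\sum_{l=1}^nY_{k-l}-\theta\nu/2+C\theta^k.\]
Since $n\gamma r\le1$, there is a bounded $k_0$ such that
\[Y_k\le\max\{0,Y_{k-1},\dots,Y_{k-n}\}-\theta\nu/4,\qquad k\ge k_0.\]
By (\ref{P}), $y_0\le y_{k+1}\le\alpha y_k+C$, so the terms before $k_0$ are bounded. The maximum above falls by $\theta\nu/4$ every $n$ steps until it reaches zero. Thus $Y_k\le-\theta\nu/4$ after a bounded number of steps. But $Y_k\ge\theta^ky_0$, which tends to zero. This bounds $N$, and hence all $|y_k|$.

\textbf{Item 2):} Fix $\kappa'\in(\kappa(r_c),\kappa_1)$ and let $\bar\varepsilon\le\min\{1,\gamma(\kappa_1-\kappa')\}$. Since $y_k\ge1$, all ratios $y_{k+1}/y_k$ lie in $[1,\alpha+1]$, and
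\[y_{k+1}\le\alpha y_k-\gamma\kappa'y_{k-n},\qquad k>n.\]
For $R\ge1$, we have $(\alpha-R)R^n/\gamma\le\kappa(r_c)$. Indeed, the left-hand side is negative for $R>\alpha$, and otherwise it equals $\kappa(r)$ with $\theta(r)=1/R$. So there is $\sigma>0$ such that
\[\alpha-\gamma\kappa'R^{-n}\le R-\sigma\quad\text{for all }R\in[1,\alpha+1].\]
For $k>n$, if the $n$ preceding ratios are at most $R$, then $y_{k+1}/y_k\le R-\sigma$. The bound on the ratios therefore falls by $\sigma$ every $n$ steps. It cannot fall below $1$, so $N$ is bounded.
\end{IEEEproof}

\begin{lem}\label{lchain}
For every $\epsilon>0$, there are an odd $P$ and gains $\kappa_1,\dots,\kappa_P$ with $\kappa_1>\kappa(r_c)$ and $1<\kappa_P\le1+\epsilon$, such that the following holds. For $p\ge2$, $\kappa_p=\kappa(\varrho_p)$, where $\varrho_p\in(0,r_0)$ for even $p$, $\varrho_p\in(r_0,r_c]$ for odd $p$, and
\begin{equation}\label{link}
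(-1)^{p-1}\big[(1-q(\varrho_p))\kappa_{p-1}-(1-\varrho_p)\big]>0.
\end{equation}
\end{lem}

\begin{IEEEproof}
Fix $r\in(r_0,r_c]$, and put $s:=r-q(r)>0$. Consider $q(r')-r'-s$ as a function of $r'$. At $r'=1-r$, convexity shows that its value is
\[q(1-r)+q(r)-1\ge2q(1/2)-1>0.\]
At $r'=r_0$, its value is $-s<0$. Hence $q(r')=r'+s$ for some $r'\in(1-r,r_0)$. Substituting $q(r)=r-s$ and $q(r')=r'+s$ shows that each of
\[(1-q(r'))\kappa(r)<1-r',\qquad(1-q(r))\kappa(r')>1-r\]
is equivalent to $s(r+r'-1)>0$. So both hold.

These inequalities are strict. Therefore $r$ has a neighborhood in which one can pass from any value of an odd phase to any other, through the even-phase value $r'$, while respecting (\ref{link}). Choose $\underline r\in(r_0,r_c)$ with $\kappa(\underline r)\le1+\epsilon$. Finitely many such neighborhoods cover $[\underline r,r_c]$, which gives a chain from $r_c$ to $\underline r$. By strictness again, the first gain $\kappa(r_c)$ can be increased slightly.
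\end{IEEEproof}

\section*{APPENDIX B: PROOFS}

\begin{IEEEproof}[Proof of Proposition \ref{prun}]
Call $v_j$ \emph{old} for phase $p$ if $j<k_p$. We claim that, for odd $p$:
\begin{enumerate}
\item[(a)] every old value held in a period $k\ge k_p-1$ is at least $b_p$;
\item[(b)] every old value held in a period $k\ge k_p$ is at most $z_p+\eta/2$.
\end{enumerate}
For even $p$, the claim is that these values are at most $b_p$ and at least $z_p-\eta/2$, respectively.

For $p=1$, all old values that can be held are zero. Also $\xi_1-\xi_0\ge\gamma_m/2>\eta$, so an upward event occurs at time $1$.

Assume the claim for an odd phase $p$ that has ended. The even case is symmetric. Write $z':=z_{p+1}$ and $k':=k_{p+1}$. The values $v_j$ of phase $p$ are nondecreasing, and the last one is $b_{p+1}\ge z'$. Moreover $z'\ge y_{k_p}>z_p+\eta$. By (b), the values that are old for phase $p$ and are held in periods $k\ge k_p$ are less than $z'-\eta/2$. Since $k'-1\ge k_p$, this proves (a) for phase $p+1$.

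At the last event of phase $p$ we have $\xi=z'$, whereas $\xi_{k'}<z'-\eta$. So there is a period $k^*\in[k_p,k'-1]$ with $\xi_{k^*}\ge z'>\xi_{k^*+1}$. By (\ref{S}), some value $v_{j^*}$ held in that period exceeds $z'-\eta/2$. It cannot be old for phase $p$, so $j^*\ge k_p$. By (\ref{order}), every value held in a later period has index at least $j^*$. Those with index below $k'$ belong to phase $p$, and hence are at least $v_{j^*}$. This proves (b) for phase $p+1$.

\textbf{Item 1):} The sequence $\tilde v$ in (\ref{P}) is nondecreasing. By (a) and (\ref{order}), $\bar v_k\ge\tilde v_{k-n}$. Since $|\xi_k-y_k|\le\eta$ at all times,
\begin{align*}
0\le y_{k+1}-y_k&\le\xi_{k+1}-\xi_k+2\eta\\
&\le\gamma_k\big(y_k-\tilde v_{k-n}+2\eta+2\eta/\gamma_m\big).
\end{align*}
The last bracket is thus nonnegative, and $\gamma_k$ may be replaced by $\gamma$. This is (\ref{P}).

\textbf{Item 2):} By symmetry let $P$ be odd. Put $z':=z_{P+1}$, $k':=k_{P+1}$ and $\sigma:=b_{P+1}-z'$. By (a), $\bar v_{k'-1}\le z'+\sigma$. Since $\xi_{k'-1}\ge z'-\eta$,
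\[z'-\eta-\gamma(\sigma+2\eta)\le\xi_{k'}\le z'.\]
By (a) and (b), the values held from period $k'$ on lie in $[z'-\eta/2,z'+\sigma]$. Hence
\[|\xi_{k+1}-z'|\le\alpha|\xi_k-z'|+\gamma(\sigma+\eta)\]
during the last $n$ steps, which gives the bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{psteer}]
In each run, $\eta$ is chosen small after the maps $\phi_p$ have been fixed, and the normalized disturbance is at most $\eta/2$.

\textbf{First, consider a braking run.} The sign conditions of Proposition \ref{prun} follow from (\ref{brake}). In phase $p$, subtract $z_p$ and multiply by $(-1)^{p-1}\lambda^{1-p}$. Then (\ref{P}) has $y_0=0$, $b=-1$ and $\phi(y)=y+\lambda$. Lemma \ref{lrise}, Item 1), applies with $r=r_0$ and
\[\nu=r_0\lambda-(1-r_0)>0.\]
So each phase ends in bounded time, and $|z_{p+1}-z_p|\le C\lambda^{p-1}$ with $C$ independent of $p$, $P$ and $\eta$. The final level thus has modulus at most $C_1:=1+C/(1-\lambda)$. The final gap has modulus at most $C_0(\lambda^P+\eta)$, which can be made as small as desired.

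\textbf{Next, consider an advancing run.} Take the gains of Lemma \ref{lchain} with $\kappa_P-1\le1/(4C_0C_1)$. We show by induction that each phase ends in bounded time, and that $z_{p+1}$ lies in a compact subset of $(0,\infty)$ independent of small $\eta$. Positivity of the $z_p$ gives the sign conditions of Proposition \ref{prun}.

Phase $1$ is covered by Lemma \ref{lrise}, Item 2). For $p\ge2$ we have $b_p=\kappa_{p-1}z_p$. Apply Item 1) of that lemma with $r=\varrho_p$ and $\beta=0$, after reversing signs if $p$ is even. The number $\nu$ equals $z_p$ times the left-hand side of (\ref{link}), so it is bounded away from zero. This bounds the duration and $z_{p+1}$. For odd $p$, $z_{p+1}\ge z_p$. For even $p$, the last assertion of Item 1) gives $z_{p+1}\ge\nu/2$.

The run therefore ends with a level $z$ in a fixed interval $[c_2,C_2]\subset(0,\infty)$. For small $\eta$, the gap has modulus at most
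\[C_0\big((\kappa_P-1)z+\eta\big)\le z/(2C_1).\]

\textbf{Finally, combine the two.} Perform the advancing run. If its final gap exceeds $\epsilon$ in modulus, normalize and perform a braking run that brings the gap below $\epsilon$. This changes the level by at most $z/2$. So $c_*=c_2/2$ and $C_*=3C_2/2$ have the required property. The second normalization divides $w$ by a number of modulus at least $\epsilon$, so a single $\delta>0$ suffices.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t1}]
\textbf{Item 1):} Let the network sample with period $T_M$. Put $\xi:=\psi^{\rm T}x$ and $v:=-\psi^{\rm T}Bu/a$, so that (\ref{S}) holds with $\gamma_k=\gamma$ and $w_k=0$. By (\ref{half}) and $q(0)>0$, there is $r\in(0,1/2]$ with $q(r)=r$, that is, $\kappa(r)=1$.

Say that the network \emph{flushes} at $k$ if, just after the decision at $s_k$, it delivers all packets sent so far. Between flushes, it delivers each packet as late as Assumption \ref{adelay} permits. Put $g_k:=\xi_k-v_k$. The initial condition is equivalent to a flush at time $-1$, with $v_{-1}=0$ and $g_{-1}=\xi_0/\alpha\ne0$.

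Suppose that $x(t)\to0$ under every network behavior. Consider a flush, relabel its time as $0$, and consider the continuation with no further flush. Then
\[\xi_{k+1}=\alpha\xi_k-\gamma v_{\max\{k-n,0\}}.\]
Since $\xi_k\to0$, the sequence $v_k$ is bounded. Apply Lemma \ref{lid} with $y=\xi$, replacing $v_j$ by $v_0$ for $j<0$. It gives
\[U_1=\alpha g_0,\qquad U_{k+1}=U_k/\theta+\gamma\theta^ng_k\quad(k\ge1).\]
As $U_k$ is bounded, $\theta^kU_k\to0$. Summing the recursion and using $\gamma q=r\gamma$ and $\alpha(1-\theta)=\gamma(1-r)$ yields
\begin{equation}\label{avg}
g_0=-\frac r{1-r}\sum_{k\ge1}(1-\theta)\theta^{k-1}g_k.
\end{equation}
The weights $(1-\theta)\theta^{k-1}$ sum to one, and $r/(1-r)\le1$. Hence $|g_k|\ge|g_0|$ for some $k\ge1$. Let the network flush at that $k$. By causality, this does not change $g_k$.

Repeating the argument produces one network behavior with infinitely many flushes. At each of them,
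\[|\xi_{k+1}-\xi_k|=\gamma|g_k|\ge\gamma|g_{-1}|>0.\]
This contradicts $x(t)\to0$.

\textbf{Item 2):} We first treat the scalar model (\ref{S}), in two steps, and then the full plant.

\emph{Moving the level.} Fix a small $\epsilon>0$, depending only on $\alpha$, $n$ and $c_*$, and let $\ell>0$. Start at rest with level $b$ and gap of modulus at most $\epsilon\ell$. We describe an upward move; a downward move is symmetric. Disturbances are assumed sufficiently small compared with $\epsilon\ell$.

Send $b^-:=b-\sqrt\epsilon\,\ell$ at the next sample, and then stay silent. During the first $n+1$ periods, all held values lie in $[b^-,b]$. So (\ref{S}) gives
\[-2\alpha^{n+1}\epsilon\ell\le\xi-b\le3\alpha^{n+1}\sqrt\epsilon\,\ell.\]
For small $\epsilon$, the loop is then at rest with level $b^-$ and gap in $[\sqrt\epsilon\,\ell/2,\ell]$. Each further silent step multiplies the gap by a factor between $1+\gamma_m/2$ and $2\alpha$. Wait until the gap lies in $[\ell,2\alpha\ell]$. Then normalize and apply Proposition \ref{psteer} with accuracy $\epsilon/(2\alpha)$.

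Take $\sqrt\epsilon\le c_*/2$. In bounded time, the loop is again at rest with gap of modulus at most $\epsilon\ell$, and the level has risen by an amount in $[c_*\ell/2,\,2\alpha C_*\ell]$.

\emph{Rounds.} A round that starts at time $k$ uses the scale
\[\mu:=\max\{|\xi_k|,|v_k|,\dots,|v_{k-n}|\}.\]
The first round starts at $k=0$ with $v_0=0$. If $\mu=0$, the round consists of one silent step. Otherwise, define $\ell$ by $(2\alpha C_*+\epsilon)\ell=\mu/2$, and proceed as follows.
\begin{itemize}
\item Send zero and wait $n$ steps. The loop is then at rest with level zero and gap of modulus at most $C\mu$.
\item If the gap exceeds $\epsilon\ell$ in modulus, apply Proposition \ref{psteer} to reduce it to at most $\epsilon\ell$. The level then has modulus at most $C\mu$.
\item While the level exceeds $2\alpha C_*\ell$ in modulus, move it towards zero.
\end{itemize}
Each move reduces the modulus of the level by at least $c_*\ell/2$, so the number of moves is bounded. Hence there are $N$ and $\delta>0$, independent of $\mu$, such that the following holds. If $|w_j|\le\delta\mu$ during the round, the round ends within $N$ steps, and the next scale is at most $\mu/2$.

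In all cases, terminate the round after at most $N$ steps. Every value sent is bounded by a constant times the maximum of $\mu$ and the moduli of the samples and values seen so far in the round. So all signals in the round are bounded by $C(\mu+\max|w_j|)$, the maximum being over the elapsed periods of the round. Considering separately the cases $\max|w_j|\le\delta\mu$ and $\max|w_j|>\delta\mu$, we obtain
\[\mu_{\rm next}\le\max\{\mu/2,\ C\max|w_j|\}.\]
Rounds have length at most $N$. Thus, for some $\rho\in(0,1)$,
\[|\xi_k|+|v_k|\le C\rho^k|\xi_0|+C\max_{j<k}\rho^{k-j}|w_j|.\]
Since $T_m\le s_{k+1}-s_k\le T_M$, this gives (\ref{iss}) for (\ref{mode}).

\emph{The full plant.} Choose real coordinates in which $A_u$ is upper triangular, with diagonal entries $a_i\in(0,a]$. Let $B_u^+$ be a right inverse of $B_u$, and put $u=-B_u^+{\rm diag}(a_i)v$. Then
\[\dot\xi_i=a_i(\xi_i-\hat v_i)+\sum_{j>i}(A_u)_{ij}\xi_j+w_i.\]
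Apply the scalar scheme to each coordinate, and send a packet whenever a component of $v$ changes. Each coordinate satisfies (\ref{mode}) and (\ref{order}), with the later coordinates acting as disturbances. Estimates of the form (\ref{iss}) are preserved under cascades, possibly with a smaller $c$. The remaining part of the plant is a Hurwitz system driven by $\hat u$ and $w$. This proves (\ref{iss}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t2}]
\textbf{Item 1):} Suppose that a scheme is locally stabilizing. Take $w=0$, and let $x(0)\to0$ along a ray on which $\psi^{\rm T}x(0)\neq0$, where $\psi^{\rm T}A=a\psi^{\rm T}$. Use the notation and the network behaviors from the proof of Theorem \ref{t1}, Item 1). Now $r<1/2$, because $q(1/2)<1/2$.

By (\ref{iss}), $\|x\|+\|\hat u\|\le C\|x(0)\|$. So the nonlinear remainder adds to the recursion for $\xi_k$ a term $\varepsilon_k=o(\|x(0)\|)$, uniformly over time and over behaviors. With this term, Lemma \ref{lid} turns (\ref{avg}) into
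\[|g_0|\le\frac r{1-r}\sup_{k\ge1}|g_k|+o(\|x(0)\|).\]
Let $M$ be the supremum of $|g_k|$ over all flushes of all these behaviors, including the one at time $-1$. It is finite because $\xi$ and $\hat v$ are bounded. Every $g_k$ on the right-hand side occurs at a flush of some behavior. Therefore
\[M\le\frac r{1-r}M+o(\|x(0)\|),\]
and $M=o(\|x(0)\|)$. This contradicts $M\ge|\psi^{\rm T}x(0)|/\alpha$.

\textbf{Item 2):} Use the scheme of Theorem \ref{t1} for the linearization, with constants $C$ and $c$ in (\ref{iss}). Near the origin, the remainder $f(x,u)-Ax-Bu$ has norm at most $(\|x\|+\|u\|)/(2C)$. Cut it off so that this bound holds globally, and treat it as part of the disturbance. Applying (\ref{iss}) to
\[\sup_{s\le t}e^{cs}\big(\|x(s)\|+\|\hat u(s)\|\big)\]
absorbs the remainder and gives (\ref{iss}) with $2C$ in place of $C$. For small $x(0)$ and $w$, the solution stays in the region where the cutoff is inactive.

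\textbf{Item 3):} Put $\xi:=f_0(x)$ and $v:=-u$. Then $\dot\xi=f_0'(x(t))(\xi-\hat v+w)$, which is (\ref{mode}). The scalar scheme does not use the values of $a(t)$, so it applies. Finally, $a_m|x|\le|\xi|\le a|x|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t3}]
\textbf{Item 1):} By (\ref{Tstar}), both $nT^*(a,n-1)$ and $(n+1)T^*(a,n-1)$ tend to $(\ln4)/a$ as $n\to\infty$.

If $d<(\ln4)/a$ and Assumption \ref{aplant} holds, sample with period $d/n$ for a large $n$, and apply Theorem \ref{t1}, Item 2).

If $d>(\ln4)/a$, choose $n$ with $T:=d/(n+1)\ge T^*(a,n-1)$. Let the network treat all packets sent in $((k-1)T,kT]$ as one packet sent at $kT$. Every behavior under Assumption \ref{adelay} with period $T$ then has delays at most $d$. So Theorem \ref{t1}, Item 1), applies.

\textbf{Item 2), lower bound:} It suffices to stabilize the controllable pair $(A_u,B_u)$. Choose a basis adapted to the controllable subspaces of the first $1,2,\dots,m$ inputs. The system becomes a cascade of controllable single-input blocks. So consider one block $(A_1,b_1)$.

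Choose $K$ so that $A_1+b_1K$ has the eigenvalues $-\bar\lambda_i$, where the $\lambda_i$ are those of $A_1$. Send samples of $u=Kx$ with period $T$, and put $\tilde u:=\hat u-u$. The transfer function from $\tilde u$ to $\dot u$ is $s(S(s)-1)$, where
\[S(s)=\prod_i\frac{s-\lambda_i}{s+\bar\lambda_i}.\]
On the imaginary axis, each factor has modulus one. Hence $|S({\rm j}\omega)-1|\le2$, and
\[|S({\rm j}\omega)-1|\le\sum_i\frac{2\,{\rm Re}\,\lambda_i}{|{\rm j}\omega+\bar\lambda_i|}\le\frac{2H}{|\omega|-\Omega},\qquad|\omega|>\Omega.\]
Therefore $|\omega|\,|S({\rm j}\omega)-1|\le2(H+\Omega)$ for all $\omega$.

Apart from an initial term bounded by $|u(0)|$ on $[0,d]$,
\[|\tilde u(t)|\le\int_{\max\{0,\,t-d-T\}}^t|\dot u(s)|\,ds.\]
This operator has $L_2$ gain at most $d+T$. If $2(d+T)(H+\Omega)<1$, the small-gain condition holds, and it persists for the weight $e^{ct}$ with small $c>0$. Thus
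\[e^{ct}\|x(t)\|\le C\|x(0)\|+C\Big(\int_0^te^{2cs}\|w(s)\|^2ds\Big)^{1/2}.\]
This implies (\ref{iss}) with a smaller $c$. Let $T\to0$ to obtain the bound.

\textbf{Item 2), upper bound:} Suppose that a scheme is stabilizing for delays in $[0,2T]$, and let $w=0$. We show that $HT<m$, and that $T\ne\pi/\Omega$. Since the scheme is also stabilizing for every smaller $T$, the bound follows.

Let $u_k$ be the last value sent at or before $kT$, with $u_{-1}=0$, and put $\Delta_k:=u_k-u_{k-1}$. Let $\varsigma_k=\pm1$ be independent fair signs. The network delivers the packets sent in $((k-1)T,kT]$ at $kT$ if $\varsigma_k=1$, and at $(k+1)T$ otherwise. The input on $[kT,(k+1)T)$ is then
\[\hat u_k=\tfrac12(u_k+u_{k-1}+\zeta_k),\qquad\zeta_k:=\varsigma_k\Delta_k.\]
Choose $x(0)$ uniformly from a basis, independently of the signs. The value $u_k$ depends only on $x(0),\varsigma_0,\dots,\varsigma_{k-1}$. So $\zeta_k$ has conditional mean zero given these variables. By (\ref{iss}), $u_k$ decays exponentially, uniformly over all outcomes.

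All $u_k$ lie in the range of $X:=\sum_k\mathbb E[\Delta_k\Delta_k^{\rm T}]$. Restrict the input to this range, of dimension $m'\le m$, and choose coordinates in which $X=I$. The unstable part of the state satisfies $x_{u,k+1}=Fx_{u,k}+\Gamma\hat u_k$, with $F=e^{A_uT}$. It is bounded, so
\begin{equation}\label{mom}
x_{u,0}=-\sum_{k\ge0}F^{-k-1}\Gamma\hat u_k.
\end{equation}
The possible values of $x_{u,0}$ span the unstable subspace. Hence $(F,\Gamma)$ is controllable.

For $l\ge0$, define
\[\Psi_l:=\sum_k\mathbb E[\hat u_{k+l}\zeta_k^{\rm T}],\qquad G_l:=\sum_k\mathbb E[\Delta_{k+l}\zeta_k^{\rm T}].\]
Their generating functions $\Psi(z)$ and $G(z)$ are analytic on the closed unit disk, and $G_0=0$. Multiply (\ref{mom}) by $F^{k+1}$ on the left and by $\zeta_k^{\rm T}$ on the right, take expectations, and sum over $k$. This gives $\sum_lF^{-l}\Gamma\Psi_l=0$. The formula for $\hat u_k$ and the orthogonality of the $\zeta_k$ give
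\[\Phi(z):=2(1-z)\Psi(z)=(1-z)I+(1+z)G(z).\]
Consequently, the Taylor coefficients of $\Phi$ satisfy
\begin{equation}\label{interp}
\sum_lF^{-l}\Gamma\Phi_l=0.
\end{equation}

Equip scalar random sequences with the inner product $\sum_j\mathbb E[Z_jZ_j']$, and set $\zeta_j=0$ for $j<0$. The components of the shifted sequences $(\zeta_{j-l})_j$, $l\ge1$, form an orthonormal family. For any unit vector $h$, the sequence $(h^{\rm T}\Delta_j)_j$ has norm one. Bessel's inequality therefore yields
\begin{equation}\label{bessel}
\sum_lG_lG_l^{\rm T}\preceq I.
\end{equation}

Consider the map $\varphi\mapsto\sum_lF^{-l}\Gamma\varphi_l$ on vector functions analytic on the closed disk. It is onto by controllability, and it carries multiplication by $z$ to $F^{-1}$. By (\ref{interp}), it vanishes on the range of $\Phi$. The Smith form of $\Phi$ then shows that $\det\Phi$ vanishes at the eigenvalues $e^{-\lambda_iT}$ of $F^{-1}$, with at least their algebraic multiplicities.

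Write $\langle\cdot\rangle$ for the mean over the unit circle. Since $\det\Phi(0)=1$, Jensen's formula and the arithmetic-geometric mean inequality give
\[HT\le\langle\ln|\det\Phi|\rangle\le m'\ln\big\langle\|\Phi\|_{\rm F}/\sqrt{m'}\big\rangle.\]
Now $\langle|1-z|\rangle=4/\pi$ and $\langle|1+z|^2\rangle=2$, while $\langle\|G\|_{\rm F}^2\rangle\le m'$ by (\ref{bessel}). The Cauchy--Schwarz inequality gives
\[HT\le m'\ln(4/\pi+\sqrt2)<m.\]

Finally, suppose that $\Omega>0$ and $T=\pi/\Omega$. Then $F^{-1}$ has an eigenvalue $-\varrho$ with $0<\varrho<1$. Let $\psi^*$ be a corresponding left eigenvector. By controllability, $h^*:=\psi^*\Gamma\ne0$. By (\ref{interp}), $h^*\Phi(-\varrho)=0$. Together with (\ref{bessel}) and $G_0=0$, this gives
\[\frac{1+\varrho}{1-\varrho}\,\|h\|=\|h^*G(-\varrho)\|\le\frac\varrho{\sqrt{1-\varrho^2}}\,\|h\|.\]
This is impossible, because $1-\varrho\le\sqrt{1-\varrho^2}$.
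\end{IEEEproof}

\end{document}
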